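# Liquid ⁴He near the superfluid transition in gravity: nonlocal heat transport and exact solution of the Hartree theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hartree approximation of model *F*, which is exact for infinitely many order-parameter components, has been evaluated for ⁴He in a heat current $Q$ and gravity only after a local linearization of the profiles. This step breaks down when gravity dominates. We remove it. For arbitrary $Q$ we derive an exact nonlocal heat transport equation with a positive kernel. We use it to prove that, with a lattice cutoff, a finite cell has a stationary solution for every heat current and every gravity. For $Q=0$ we solve the three-dimensional continuum equations of the superfluid/normal-fluid interface exactly. The solution is unique and follows from a linear Marchenko equation, whose kernel in the scaling limit is a Fresnel integral. It yields the order parameter, the rounded specific heat, and the transport kernel for $Q\to0$. An asymptotic analysis of this limit gives a thermal resistivity $\rho_{\rm T}\sim(T_\lambda-T)^{-5}$ on the superfluid side, with an explicit amplitude.

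## I. INTRODUCTION

In a column of liquid ⁴He the hydrostatic pressure makes the transition temperature $T_\lambda(z)$ increase with altitude by $1.273\ \mu$K/cm [1]. A sample close to $T_\lambda$ therefore contains an interface with superfluid above and normal fluid below. A vertical heat current $Q$ competes with gravity in shaping this interface. On earth, gravity dominates for $Q$ below about $70$ nW/cm², where it rounds the singularity of the thermal resistivity [2]. For a review see Ref. 3.

Ginzburg and Sobyanin [4] and Onuki [5] treated the interface in mean-field theories supplemented by scaling. Haussmann [6] included the fluctuations self-consistently by applying the Hartree approximation and the renormalization group (RG) to model *F* [7]. He obtained the thermal conductivity, the temperature profile, and the specific heat on both sides of $T_\lambda$.

That calculation contains a second approximation, taken over from Ref. 8: in the Green's function all profiles are replaced by their local tangents. In gravity the resulting equations have no solution for $Q\lesssim80$ nW/cm² (Sec. V C of Ref. 6). Haussmann later reached this regime numerically by admitting a nonzero average order parameter [9], but the fluctuation terms were again linearized locally. To our knowledge the Hartree equations of the interface have not been solved without this step, even for $Q=0$.

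Here we keep all gradients and obtain three results.

1. For any $Q$, heat transport obeys the nonlocal equation (3.4). In a finite cell with a lattice cutoff the Hartree equations always have a solution, which is unique and analytic in $Q$ for small $Q$. Thus the failure found in Ref. 6 is caused by the linearization.
2. The equilibrium interface in gravity is exactly solvable. Its unique solution is given by (4.4)–(4.7).
3. For $Q\to0$ the temperature approaches its superfluid value algebraically, according to (6.6).

The first two results are proved. The third is a leading-order asymptotic calculation. All three refer to the Hartree theory itself, without RG improvement.

The closest exact results concern the large-$n$ model at uniform temperature near a wall. Bray and Moore [10] solved it at criticality, and Rutkevich and Diehl [11] found its scattering data for all temperatures. We adopt their idea of describing the self-consistent potential by scattering data. The mean-field interface is the Hastings–McLeod solution of the second Painlevé equation [12], and our verification of self-consistency adapts the inverse-scattering and isomonodromy methods for that equation [13]. Other integro-differential generalizations of it are studied in Ref. 14.

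Section II states the equations, and Sec. III treats arbitrary heat currents. The exact solution is constructed in Sec. IV. From it we obtain the order parameter and the specific heat in Sec. V and the thermal resistivity in Sec. VI. Uniqueness is proved in the Appendix.

## II. THE MODEL AND THE HARTREE EQUATIONS

Model *F* couples the order parameter $\psi$ to the entropy variable $m$ through

$$\partial_t\psi=-2\Gamma\frac{\delta H}{\delta\psi^*}+ig_0\psi\frac{\delta H}{\delta m}+\theta_\psi,\qquad \partial_tm=\lambda_0\nabla^2\frac{\delta H}{\delta m}-2g_0\,{\rm Im}\Big(\psi^*\frac{\delta H}{\delta\psi^*}\Big)+\theta_m ,\tag{2.1}$$

$$H=\int d^3r\,\big[\tfrac12\tau_0(z)|\psi|^2+\tfrac12|\nabla\psi|^2+\tilde u_0|\psi|^4+\tfrac12\chi_0^{-1}m^2+\gamma_0m|\psi|^2-h_0m\big].\tag{2.2}$$

Here $\theta_\psi$ and $\theta_m$ are thermal noises, $\Gamma=\Gamma'+i\Gamma''$ with $\Gamma'>0$, and $u_0=\tilde u_0-\frac12\chi_0\gamma_0^2>0$. The Hartree approximation is exact if $\psi$ has $n\to\infty$ complex components.

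We start from the stationary Hartree equations before any linearization, Eqs. (3.13), (3.26), (3.27), (3.30), (3.31), and (A11) of Ref. 6. Define

$${\cal H}=r_1-\nabla^2,\qquad \omega=g_0\frac{T-T_0}{T_\lambda},\qquad M=\Gamma{\cal H}-i\omega,\qquad U_t=e^{-tM},\tag{2.3}$$

where $T_0$ is a reference temperature. The equal-time Green's function $G({\bf r},{\bf r}')=\langle\psi({\bf r})\psi^*({\bf r}')\rangle$ is

$$G=4\Gamma'\int_0^\infty dt\;U_tU_t^\dagger .\tag{2.4}$$

It determines $n_{\rm s}=\langle|\psi|^2\rangle$ and ${\bf J}_{\rm s}={\rm Im}\langle\psi^*\nabla\psi\rangle$. The equations are closed by

$$r_1=r_0+4u_0n_{\rm s},\qquad r_0=r_{0\rm c}+2\chi_0\gamma_0\frac{T-T_\lambda(z)}{T_\lambda},\tag{2.5}$$

$${\bf Q}/k_{\rm B}=-\lambda_0\nabla T-g_0T_\lambda{\bf J}_{\rm s},\qquad\nabla\cdot{\bf Q}=0 .\tag{2.6}$$

In prefactors $T_\lambda$ is treated as constant. In the continuum we subtract from $n_{\rm s}$ its bulk critical value, so that $r_{0\rm c}=0$.

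An infinite system may also have a condensate $\langle\psi\rangle=\Psi({\bf r})e^{i\omega_\infty t}$ [9]. It adds $\Psi({\bf r})\Psi^*({\bf r}')$ to $G$ and obeys

$$\Gamma{\cal H}\Psi=i(\omega-\omega_\infty)\Psi .\tag{2.7}$$

We denote by $T_\infty$ the temperature at which $\omega=\omega_\infty$.

## III. HEAT TRANSPORT FOR ARBITRARY HEAT CURRENT AND GRAVITY

### A. The nonlocal transport equation

The divergence of the superfluid current is $\nabla\cdot{\bf J}_{\rm s}=-{\rm Im}({\cal H}G)({\bf r},{\bf r})$, on a lattice as well as in the continuum. Since $M$ commutes with $U_t$,

$${\cal H}U_t-U_t{\cal H}=(i/\Gamma)(\omega U_t-U_t\omega).\tag{3.1}$$

We multiply by $U_t^\dagger$ from the right and take the imaginary part of the diagonal. The Hermitian term $U_t{\cal H}U_t^\dagger$ drops out, leaving

$${\rm Im}({\cal H}U_tU_t^\dagger)({\bf r},{\bf r})=\frac{\Gamma'}{|\Gamma|^2}\int d^3r'\,|U_t({\bf r},{\bf r}')|^2\,[\omega({\bf r})-\omega({\bf r}')].\tag{3.2}$$

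We therefore define

$$W({\bf r},{\bf r}')=4\Gamma'\int_0^\infty dt\,|U_t({\bf r},{\bf r}')|^2,\qquad\kappa=\frac{g_0^2\Gamma'}{|\Gamma|^2}.\tag{3.3}$$

The kernel $W$ is nonnegative, and it is symmetric because $M$ equals its transpose. Inserting (3.2) and (2.7) into (2.6) gives

$$\lambda_0\nabla^2T({\bf r})=\kappa\int d^3r'\,W({\bf r},{\bf r}')\,[T({\bf r})-T({\bf r}')]+\kappa|\Psi({\bf r})|^2[T({\bf r})-T_\infty].\tag{3.4}$$

In the continuum the integral is a principal value. Equation (3.4) holds to all orders in $Q$ and in the gradients. The fluctuations connect every pair of points by a thermal conductance $k_{\rm B}\kappa W$, which itself depends on the profiles. This structure is familiar from self-consistent reservoirs and voltage probes [15].

### B. Relation to the local approximation

If $r_1$ and $\omega$ are linear in $z$, with slopes $r_1'$ and $\omega'$, then $U_t$ is Gaussian. The density $n_{\rm s}=\int d^3r'\,W$ becomes

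$$n_{\rm s}=4\Gamma'\int_0^\infty\frac{dt}{(8\pi\Gamma't)^{3/2}}\exp\Big\{-2\Gamma'r_1t+\frac{\Gamma't^3}{6}\big[4\Gamma'^2r_1'^2+4\Gamma''r_1'\omega'-\omega'^2\big]\Big\},\tag{3.5}$$

which is Eq. (A29) of Ref. 6. For $Q\to0$ in gravity, $\omega'$ vanishes while $r_1'$ does not, and the integral diverges at large $t$. The reason is that the tangent of $r_1(z)$ reaches arbitrarily negative values, where the fluctuations are unstable. We now show that the full equations have no such defect.

### C. Existence of a stationary solution

We use a finite cubic lattice of unit spacing, periodic in the horizontal directions, with layers $z=1,\dots,L$. The field $\psi$ vanishes in the layers $0$ and $L+1$, and there is no separate condensate. The heat current enters layer 1, while a thermostat fixes $T(L+1)=T_0$. The profile $T_\lambda(z)$ is arbitrary. We seek horizontally uniform solutions for which (2.4) converges.

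Let $w(z,z')$ be $W$ summed over the layer $z'$. Equation (3.4) holds for $2\le z\le L$, and in the first layer it is replaced by

$$\lambda_0[T(1)-T(2)]+\kappa\sum_{z'}w(1,z')[T(1)-T(z')]=Q/k_{\rm B}.\tag{3.6}$$

Multiplying the layer equations by $T(z)-T_0$ and summing, we find

$$\frac{Q}{k_{\rm B}}[T(1)-T_0]=\lambda_0\sum_{z=1}^L[T(z)-T(z+1)]^2+\frac\kappa2\sum_{z,z'}w(z,z')[T(z)-T(z')]^2 .\tag{3.7}$$

The right-hand side is at least $\lambda_0[T(1)-T_0]^2/L$. Furthermore, since $w\ge0$, a global extremum of $T$ in a layer $2\le z\le L$ forces both neighboring layers to the same temperature. For $Q\ge0$ it follows that

$$T_0\le T(z)\le T(1)\le T_0+QL/(k_{\rm B}\lambda_0).\tag{3.8}$$

For $Q\le0$ the inequalities are reversed.

Next we take $G$ as the only unknown. Summing (2.6) downward from the thermostat makes $T$ an affine function of $G$, and by (2.5) the same is true of $r_1$ and $M$. On the horizontally invariant Hermitian matrices we consider

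$${\cal N}_Q(G)=MG+GM^\dagger-4\Gamma'.\tag{3.9}$$

The desired solutions are precisely its positive definite zeros. Indeed, at such a zero $M^\dagger v=\mu v$ implies $2\,{\rm Re}\,\mu\;v^\dagger Gv=4\Gamma'|v|^2$. Thus ${\rm Re}\,\mu>0$, and $G$ is given by (2.4).

There is no zero on the boundary of the positive cone, because $Gv=0$ implies $v^\dagger{\cal N}_Qv=-4\Gamma'|v|^2$. At a positive zero the trace of (3.9) gives ${\rm Tr}({\cal H}G)=2\,{\rm Tr}\,1$. Hence

$$\sum_{\bf r}\big(4u_0n_{\rm s}^2+r_0n_{\rm s}-2\big)\le0 .\tag{3.10}$$

Since (3.8) bounds $r_0$, the zeros are bounded uniformly for bounded $Q$. The Brouwer degree of ${\cal N}_Q$ on the cone is therefore independent of $Q$.

For $Q=0$, Eq. (3.8) gives $T=T_0$, so that $G=2{\cal H}^{-1}$. This is the stationarity condition of the strictly convex and coercive function

$${\rm Tr}[(r_0-\nabla^2)G]+2u_0\sum_{\bf r}n_{\rm s}^2-2\ln\det G .$$

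Thus there is exactly one zero.

This zero is nondegenerate. For a null vector of the linearized equations, the linearized form of (3.4) and (3.6) gives $\delta T=0$ by the argument leading to (3.7). Then $\delta G=-2{\cal H}^{-1}\delta r_1{\cal H}^{-1}$ and

$$\frac1{4u_0}\sum_{\bf r}(\delta r_1)^2=\sum_{\bf r}\delta r_1\,\delta n_{\rm s}=-2\,{\rm Tr}\big[({\cal H}^{-1}\delta r_1)^2\big]\le0 ,\tag{3.11}$$

so that $\delta G=0$.

The degree is consequently $\pm1$, and *a solution exists for every heat current and every gravity*. By compactness all solutions approach the equilibrium one as $Q\to0$. The implicit function theorem then shows that for small $Q$ the solution is unique and analytic in $Q$. To first order in $Q$, the temperature follows from (3.4) with the equilibrium kernel.

## IV. EXACT SOLUTION FOR THE INTERFACE IN GRAVITY

### A. Self-consistent equation and scattering data

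We return to the infinite continuum and set $Q=0$. Then $r_0=-bz$, with $b=2\chi_0\gamma_0\,\partial_zT_\lambda/T_\lambda>0$. We introduce the length $\xi_g$ and the dimensionless parameter $a$ by

$$\xi_g=(u_0/b)^{1/2},\qquad a=1/(u_0\xi_g).\tag{4.1}$$

Until Sec. VI we take $\xi_g=1$. The scaling limit of weak gravity is $a\to0$.

We write $V(z)=r_1(z)$, $\eta(z)=|\Psi(z)|$, and $h=-\partial_z^2+V$. Let $G_p(z)$ be the diagonal of $(h+p^2)^{-1}$, where $p$ is the horizontal wave number. Equations (2.4), (2.5), and (2.7) become

$$z+aV(z)=4n_{\rm s}(z)=4\eta(z)^2+\frac4\pi\int_0^\infty dp\,\Big[pG_p(z)-\frac12\Big],\qquad h\eta=0,\qquad h\ge0 .\tag{4.2}$$

If all gradients are neglected, the solution is the bulk potential $V_{\rm b}(z)$. It vanishes for $z>0$ and satisfies

$$-z=aV_{\rm b}+(2/\pi)V_{\rm b}^{1/2}\qquad(z<0).\tag{4.3}$$

A wave of energy $k^2$ coming from the superfluid is totally reflected by this potential. Its WKB phase, $2\int(k^2-V_{\rm b})^{1/2}dz$ taken from the turning point to $z=0$, is

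$$\Theta(k)=k^2+\tfrac43ak^3 .$$

The WKB reflection coefficient is therefore

$$R(k)=-ie^{i\Theta(k)}\quad({\rm Re}\,k>0),\qquad R(k)=ie^{-i\Theta(-k)}\quad({\rm Re}\,k<0).\tag{4.4}$$

We shall prove that *the WKB reflection coefficient of the bulk potential is the exact reflection coefficient of the self-consistent potential*.

Let the contour $\gamma$ run from $\infty e^{i(\pi-\alpha)}$ to $0$ and on to $\infty e^{i\alpha}$, for any $0<\alpha<\pi/3$. Define the real entire function

$$F(x)=\frac1{2\pi}\int_\gamma dk\,R(k)e^{ikx}=\frac1\pi\int_0^\infty dk\,\sin\big(kx+k^2+\tfrac43ak^3\big).\tag{4.5}$$

For $a=0$ it is the Fresnel integral

$$F(x)=(4\pi)^{-1/2}\,{\rm Im}\big[e^{i(\pi-x^2)/4}\,{\rm erfc}(e^{-i\pi/4}x/2)\big].$$

The solution of (4.2), for any $a\ge0$, is obtained from the Marchenko equation [16]

$$K_z(s)+F(2z+s)+\int_0^\infty ds'\,F(2z+s+s')K_z(s')=0\qquad(s\ge0)\tag{4.6}$$

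by

$$V(z)=-2\,\frac{d}{dz}K_z(0).\tag{4.7}$$

Since $|R|=1$ on the real axis and $F$ decays slowly, the standard existence theorems do not apply. We verify each step.

### B. Solvability of the Marchenko equation

Expanding $R$ at $k=0$ gives, for $x\to+\infty$,

$$F(x)=\frac1\pi\Big[\frac1x+\frac{8a}{x^4}-\frac{12}{x^5}+O(x^{-7})\Big],\tag{4.8}$$

and this expansion may be differentiated. Let ${\sf F}_z$ be the integral operator of (4.6) on $L^2(0,\infty)$. It is the sum of the bounded nonnegative operator with kernel $1/[\pi(s+s'+1)]$ and a Hilbert–Schmidt operator which is analytic in $z$. Hence $1+{\sf F}_z$ has a finite-dimensional null space and is invertible if that space is trivial. (For the use of Hankel operators in inverse scattering see Ref. 17.)

For real $v$ let $\hat v(k)=\int_0^\infty v(s)e^{iks}ds$. If $v$ is smooth with compact support, $\gamma$ can be moved to the real axis, and we obtain

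$$\langle v,(1+{\sf F}_z)v\rangle=\frac1{4\pi}\int_{-\infty}^\infty dk\,\big|\hat v(-k)+R(k)e^{2ikz}\hat v(k)\big|^2 .\tag{4.9}$$

By continuity this holds for all real $v\in L^2$.

Suppose that $v\neq0$ is a null vector at $z$, and extend it by zero to $s<0$. For $0\le\tau\le1$ the function $v(s-1+\tau)+v(s-1-\tau)$ has the transform $2e^{ik}\cos(k\tau)\hat v(k)$. By (4.9) it is a null vector at $z-1$. These functions span an infinite-dimensional space, which is impossible.

Thus (4.6) has a unique solution in $L^2$ for every real $z$, and $V$ is real and analytic.

For $z\to+\infty$ we measure $s$ in units of $z$. By (4.8) the operator converges in norm to that of the problem with $\Theta=0$, for which $F(x)=1/\pi x$. The inhomogeneous term converges likewise. In particular, $\|K_z\|$ and $\|\partial_zK_z\|$ tend to zero.

### C. Scattering solutions and order parameter

For ${\rm Im}\,k>0$ we define

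$$f_+(z,k)=e^{ikz}m_+(z,k),\qquad m_+=1+\hat K_z(k).\tag{4.10}$$

Write $K(z,y)=K_z(y-z)$. Differentiation of (4.6) shows, as usual [16], that $(\partial_z^2-\partial_y^2-V)K$ solves the homogeneous equation and therefore vanishes. Consequently $hf_+=k^2f_+$.

Inserting (4.5) into (4.6) and taking the Fourier transform gives the upper sign of

$$m_\pm(z,k)=1+\frac1{2\pi i}\int_\gamma dl\,\frac{R(l)e^{2ilz}m_+(z,l)}{l\pm k}.\tag{4.11}$$

This formula continues $m_+$ across the real axis for $k\ne0$. The lower sign defines $m_-$ for $k$ above $\gamma$, and we set $f_-=e^{-ikz}m_-$. The jump of the Cauchy integral gives

$$f_-(z,k)=f_+(z,-k)+R(k)f_+(z,k)\tag{4.12}$$

within an angle $\pi/3$ of the real axis. Thus $f_-$ is a second solution, analytic in the upper half plane.

For $z\to+\infty$, Eq. (4.11) gives $m_+\to1$ and $\partial_zm_+\to0$. With $p=-ik$ the Wronskian is therefore

$$f_+\partial_zf_--f_-\partial_zf_+=2p .\tag{4.13}$$

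For large $k$, Eq. (4.11) yields an asymptotic series $m_+=1+m_1/k+\dots$, and the Schrödinger equation requires $2i\partial_zm_1=V$. Away from the real axis, $m_-(k)$ has the same series as $m_+(-k)$. From (4.13) we then find

$$m_+(z,k)\,m_+(z,-k)=1+V(z)/2k^2+O(k^{-4}).\tag{4.14}$$

For small $k$ we use $|\hat K_z(l)|\le\|K_z\|(2\,{\rm Im}\,l)^{-1/2}$ in (4.11), choosing $\alpha$ so that the pole stays at a fixed angle from the contour. Together with (4.12) this gives $f_\pm=O(|k|^{-1/2})$ uniformly in the closed upper half plane.

To sharpen this estimate we define

$$\Omega(k)=-\frac{k^2}\pi\ln p+\frac{2i}3ak^3,\qquad\phi=p^{-1/2}e^{-\Omega}f_-,\qquad\chi=\tfrac12p^{-1/2}e^{\Omega}f_+ .\tag{4.15}$$

For $k>0$ we have ${\rm Im}\,\Omega=\Theta/2$ and $e^{2{\rm Re}\,\Omega}=E^{-E/\pi}$, where $E=k^2$. Equations (4.4) and (4.12) give

$$\phi=2k^{-1/2}e^{-{\rm Re}\,\Omega}\,{\rm Re}\big[e^{i\Theta/2-i\pi/4}f_+\big],\qquad{\rm Im}\,\chi=\tfrac14E^{-E/\pi}\phi\qquad(k>0).\tag{4.16}$$

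All these functions turn into their complex conjugates under $k\to-k^*$. Since $\phi$ is real for $k>0$, it has no jump across the positive $E$ axis. It is $O(|E|^{-1/2})$ at the origin, so the singularity there is removable. Hence $\phi(z,E)$ is entire in $E$. We define the order parameter by

$$\eta(z)=(8\pi)^{-1/2}\phi(z,0),\tag{4.17}$$

which ensures $h\eta=0$.

In the same way, $\chi-\pi^{-1}\int_0^1dE'\,{\rm Im}\,\chi(E')/(E'-E)$ is analytic at $E=0$. By (4.16) it follows that

$$\chi=-\frac{\phi(z,0)}{4\pi}\ln(-E)+O(1),\qquad k\,\partial_k\chi\to-\frac{\phi(z,0)}{2\pi}\qquad(k\to0).\tag{4.18}$$

### D. The Green's function

The product $\phi\chi=f_+f_-/2p$ is analytic in $E$ off the positive axis. It is $O(|E|^{-1/2})$ at infinity and at most logarithmic at zero. Cauchy's formula and (4.16) give

$$\frac{f_+f_-}{2p}=\int_0^\infty\frac{dE'}{4\pi}\,E'^{-E'/\pi}\,\frac{\phi(z,E')^2}{E'+p^2}.\tag{4.19}$$

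This is positive for $p>0$. Hence $f_+(z,ip)$ has no zeros, both $f_\pm(z,ip)$ are positive, and $\eta\ge0$. Since there is a positive solution at every negative energy, we have $h\ge0$. In particular, $h$ is essentially self-adjoint [18].

It remains to show that (4.19) is the diagonal of the resolvent. Let $\Delta(z,k)$ be the difference between the two. Any two solutions with the Wronskian (4.13) differ by a multiple of $f_+$, so that $\Delta=c(k)f_+^2$.

By the spectral representations, $\Delta(z,k)/k$ is analytic and bounded in ${\rm Im}\,k\ge1$ for every $z$. For $p\to\infty$ we therefore have

$$\Delta(0,ip)=\Delta(z,ip)\,\frac{f_+(0,ip)^2}{f_+(z,ip)^2}=O(p\,e^{-2p|z|})\qquad\text{for every }z<0 .$$

A bounded analytic function in a half plane which decays faster than every exponential along a normal vanishes identically (Phragmén–Lindelöf). Thus $\Delta=0$, so $f_-$ is the solution which is square integrable at $-\infty$. The resolvent kernel is $\phi(z_<)\chi(z_>)$, and

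$$G_p=\frac{f_+f_-}{2p},\qquad e^{-\tau h}(z,z')=\int_0^\infty\frac{dE}{4\pi}\,E^{-E/\pi}e^{-\tau E}\phi(z,E)\phi(z',E)\quad({\rm Re}\,\tau>0).\tag{4.20}$$

### E. Proof of self-consistency

A dot denotes $\partial_k$. Let

$$\Lambda=\dot R/R=\pm2ik+4iak^2,$$

where the sign is that of ${\rm Re}\,k$. At fixed $z$ we consider

$$D(k)=f_-\dot f_+-f_+\dot f_-+\Lambda f_+f_- .\tag{4.21}$$

It is analytic in each of the two upper quadrants. Near the real axis, (4.12) turns it into

$$D(k)=f_+(-k)\dot f_+(k)+f_+(k)\dot f_+(-k)+\Lambda(k)f_+(k)f_+(-k),\tag{4.22}$$

which is even in $k$.

We integrate $D(k)/k$ around the two quarter rings $\varepsilon<|k|<P$ in the upper half plane and add the results. The contributions of the real axis cancel by (4.22). Three contributions remain.

*Imaginary axis.* Only $\Lambda$ is discontinuous there. The left value of $D$ exceeds the right value by $4pf_+f_-=8p^2G_p$. The contribution is $8\int_\varepsilon^Pdp\,pG_p$.

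*Large semicircle.* We use (4.22) within an angle $\pi/6$ of the real axis and (4.21) elsewhere. By (4.14), uniformly in the angle,

$$D=\Lambda+2i(z+aV)+O(1/k).$$

The contribution is $-4P-2\pi(z+aV)+O(1/P)$.

*Small semicircle.* By (4.15),

$$D=2p\big[\phi\dot\chi-\chi\dot\phi+(\Lambda-2\dot\Omega)\phi\chi\big].$$

Only the first term survives as $k\to0$, and (4.18) gives $D\to i\phi(z,0)^2/\pi=8i\eta^2$. The contribution tends to $8\pi\eta^2$.

The sum of the three contributions vanishes. For $\varepsilon\to0$ and $P\to\infty$ we obtain

$$2\pi(z+aV)=8\pi\eta^2+8\int_0^\infty dp\,\big[pG_p-\tfrac12\big].\tag{4.23}$$

This is (4.2), which completes the proof.

The Appendix shows that for $a>0$ there is no other solution, whatever its behavior at infinity. The solution for $a=0$ is the limit of these solutions, because ${\sf F}_z$ is norm continuous in $a$.

## V. ORDER PARAMETER AND SPECIFIC HEAT

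### A. Asymptotic formulas

The arguments of Secs. IV C and IV E remain valid for $\Theta=0$ and $z>0$, where $e^{2ilz}$ provides the convergence. Then $\Lambda=0$, and the contour integral gives $4\eta^2=z$. Hence $V=\eta''/\eta=-1/4z^2$, and in terms of Bessel functions

$$f_+=(2pz/\pi)^{1/2}{\rm K}_0(pz),\qquad\phi=(2\pi z)^{1/2}{\rm J}_0(kz).\tag{5.1}$$

By Sec. IV B this is the limit of the full solution for $z\to+\infty$ at fixed $kz$. The limit includes $\eta^2\simeq z/4$, since $\phi(z,0)$ is the mean of $\phi$ over the circle $|E|=z^{-2}$. Being a nonnegative and nontrivial solution of $h\eta=0$, the order parameter is positive everywhere.

The corrections in (4.8) have the form $\int_0^\infty dp\,\varrho(p)e^{-px}$ with $\varrho=4ap^3/3\pi-p^4/2\pi$. To first order they change $K_z(0)$ by $-\int_0^\infty dp\,\varrho f_+^2$. The integrals $\int_0^\infty x^j{\rm K}_0(x)^2dx$ for $j=3,4,5$ equal $1/3$, $27\pi^2/512$, and $16/15$. We obtain

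$$V(z)=-\frac1{4z^2}-\frac{9a}{8z^5}+\frac{32}{3\pi^2z^6}+O(z^{-8})\qquad(z\to+\infty).\tag{5.2}$$

Equation (4.2) provides a check of these coefficients. The leading correction of $R$ is $k^2$, which by (4.12) gives

$$G_p=z\,{\rm I}_0(pz){\rm K}_0(pz)-(p^2z/\pi)\,{\rm K}_0(pz)^2+\dots$$

The first term makes the integral in (4.2) vanish [10]. Hence

$$\eta^2=\frac z4-\frac a{16z^2}+\frac1{3\pi^2z^3}+\dots,\tag{5.3}$$

and $\eta''/\eta$ reproduces all three terms of (5.2).

According to (5.2), the ratios $V'^2/V^3$ and $V''/V^2$ tend to $-16$ and $-24$. Thus for $Q\to0$ the curvature neglected in Refs. 6 and 9 remains comparable to the retained gradient terms at arbitrarily large distance above the interface.

On the normal-fluid side, the Appendix shows for $a>0$ that the mean square of $V-V_{\rm b}$ over unit intervals stays bounded, while $V_{\rm b}\to\infty$. The order parameter is square integrable at $-\infty$. This follows from the identity

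$$\int_{-\infty}^z\phi^2dz'=\partial_z\phi\,\partial_E\phi-\phi\,\partial_z\partial_E\phi\qquad(E<0)$$

by letting $E\to0$.

### B. Specific heat

Up to a constant, the entropy density is, by Eq. (8.6) of Ref. 6,

$$S=\frac{k_{\rm B}}{2\gamma_0}\Big[r_0+\frac{\chi_0\gamma_0^2}{2u_0}(r_0-r_1)\Big].$$

A uniform change of temperature only translates the interface, so that $\partial r_1/\partial r_0=-aV'(z)$. The local specific heat $C=T_\lambda\,\partial S/\partial T$ is therefore

$$C(z)=k_{\rm B}\chi_0\Big\{1+\frac{\chi_0\gamma_0^2}{2u_0}\Big[1-2a\,\frac{d^2}{dz^2}K_z(0)\Big]\Big\}.\tag{5.4}$$

Here $z=-\Delta T/\delta T_g$, with $\Delta T=T-T_\lambda(z)$ and $\delta T_g=\xi_g\,\partial_zT_\lambda$.

The specific heat is analytic for all $\Delta T$, so gravity removes the bulk singularity. On the superfluid side the square bracket behaves as $1+a/2z^3$ and approaches its bulk value from above. Since $V$ grows toward the normal fluid, the bracket takes values below one there. Thus $C$ has a rounded maximum which exceeds the bulk superfluid value.

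## VI. TEMPERATURE PROFILE AND THERMAL RESISTIVITY

We restore $\xi_g$ and consider the limit $Q\to0$ at fixed $z$. To first order, (3.4) is a linear equation for $\vartheta(z)=T(z)-T_\infty$:

$$\frac{\lambda_0}\kappa\vartheta''(z)=\eta(z)^2\vartheta(z)+\int dz'\,w(z,z')[\vartheta(z)-\vartheta(z')].\tag{6.1}$$

The horizontal integration of (3.3) yields a factor $1/8\pi\Gamma't$, so that

$$w(z,z')=\frac1{2\pi}\int_0^\infty\frac{dt}t\,\big|e^{-t\Gamma h}(z,z')\big|^2 .\tag{6.2}$$

All coefficients of (6.1) are given exactly by (4.17) and (4.20). We determine the behavior of its solution far from the interface by a dominant balance. We check the size of the omitted terms, but we do not prove uniform error bounds.

Deep in the normal fluid, $\eta$ is negligible and $w$ has the short range $r_1^{-1/2}$. Its second moment gives the local conductivity

$$\lambda_{\rm T}=k_{\rm B}\big[\lambda_0+g_0^2/(16\pi\Gamma'r_1^{1/2})\big],$$

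in agreement with the linear-response limit of Eq. (3.35) of Ref. 6.

Deep in the superfluid we need $w$ for large $z$ at fixed $z'$. Times $|\Gamma|t\sim z^2$ and energies $E\sim z^{-2}$ dominate. In (4.20) we can then use (5.1) for $\phi(z,E)$ and (4.17) for $\phi(z',E)$. The Gaussian integral over ${\rm J}_0$ gives

$$e^{-\tau h}(z,z')\simeq\xi_g\,z^{1/2}\eta(z')\,\tau^{-1}e^{-z^2/4\tau}.\tag{6.3}$$

Inserting this into (6.2), we find

$$w(z,z')\simeq\frac2\pi\,\frac{|\Gamma|^2}{\Gamma'^2}\,\frac{\xi_g^2\,\eta(z')^2}{z^3}.\tag{6.4}$$

The interface therefore acts on distant points only through the integral $\int\eta^2\vartheta\,dz'$. This integral is known without solving (6.1). The condensate current vanishes at $-\infty$ and carries all the heat at $+\infty$, so (2.6) and (2.7) imply

$$\kappa\int dz\,\eta^2\vartheta=Q/k_{\rm B}.\tag{6.5}$$

For large $z$ the dominant terms of (6.1) are $\eta^2\vartheta\simeq z\vartheta/4\xi_g^2$ and $\int dz'\,w(z,z')\vartheta(z')$. Equating them gives

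$$T(z)-T_\infty\simeq\frac8\pi\,\frac{|\Gamma|^4}{k_{\rm B}g_0^2\Gamma'^3}\,Q\,\Big(\frac{\xi_g}z\Big)^4 .\tag{6.6}$$

With this profile the integral (6.5) converges. The region $z'\sim z$ of the nonlocal term is smaller than the retained terms by a factor of order $z^{-2}$, and the conduction term by a factor of order $z^{-3}$. The fluctuation current decays as $z^{-2}$, consistent with (6.5).

The thermal resistivity $\rho_{\rm T}=-\partial_zT/Q$ is thus

$$\rho_{\rm T}\simeq\frac{32}\pi\,\frac{|\Gamma|^4}{k_{\rm B}g_0^2\Gamma'^3\xi_g}\Big(\frac{\delta T_g}{-\Delta T}\Big)^5\qquad(\Delta T/\delta T_g\to-\infty).\tag{6.7}$$

It is independent of $Q$ and of $\lambda_0$. The power law is a nonlocal effect. If the integral in (6.1) is replaced by a local conductivity growing at most linearly in $z$, then $\vartheta$ decays at least exponentially.

## VII. CONCLUSIONS

We have removed the local linearization from the Hartree theory of model *F*. The resulting transport equation obeys a maximum principle and, in a finite cell with a cutoff, has a solution for all heat currents and all gravity. In equilibrium the nonlinear problem of the interface reduces exactly to the linear equation (4.6). This determines the order parameter, the specific heat, and the transport kernel for $Q\to0$, where the theory of Ref. 6 has no solution. It also provides an exact test for approximate schemes such as that of Ref. 9.

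Several questions remain open. We have no closed solution at finite $Q$, and for large $Q$ we have shown neither uniqueness nor dynamical stability. The crossover from (6.7) to the Gorter–Mellink behavior $\rho_{\rm T}\sim Q^2$ of Ref. 6 has not been calculated.

Our exponents are those of $n=\infty$. In particular, the algebraic tails are produced by the massless transverse fluctuations of that limit and need not carry over to real helium, where $n=1$. A quantitative comparison with experiment requires corrections in $1/n$ or an RG treatment of the nonlocal kernel.

## APPENDIX: UNIQUENESS AND BEHAVIOR IN THE NORMAL FLUID

Let $a>0$. By a solution of (4.2) we mean a continuous real $V$ with $h\ge0$ and a function $\eta\ge0$ with $h\eta=0$, such that the integral converges and the equation holds. No condition is imposed at infinity. We adapt the comparison methods of Ref. 19. Positive constants $c$ and $C$ may depend on $a$.

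### 1. Comparison of two solutions

The function $G_p$ is a product of two solutions with unit Wronskian. Hence $y=G_p'/2G_p$ obeys

$$y'=V+p^2-y^2-1/(4G_p^2).\tag{A1}$$

We treat the condensate as one more mode, with $G=\eta^2$. Its $y$ is the logarithmic derivative of a positive zero-energy solution, which we take to be $\eta$ unless $\eta\equiv0$. Such a solution exists because $h\ge0$. For this mode $G'=2yG$, and (A1) holds with $p=0$ and without the last term.

Let $\sum$ denote the condensate term plus $\pi^{-1}\int_0^\infty p\,dp$. For two solutions, labeled 1 and 2, let $\delta$ denote the first minus the second. Then $\delta n_{\rm s}=\sum\delta G$. We define $B(z)=\sum\delta G\,\delta y$. From (A1),

$$B'=\delta V\,\delta n_{\rm s}+e_1+e_2,\tag{A2}$$

$$e_1=\sum(G_1+G_2)(\delta y)^2,\qquad e_2=\frac1\pi\int_0^\infty p\,dp\,\frac{(G_1+G_2)(\delta G)^2}{4G_1^2G_2^2}.\tag{A3}$$

These integrals converge locally uniformly in $z$. For large $p$ one has $G_p=1/2p+O(p^{-3})$ and $y=O(p^{-1})$. For small $p$, both $y$ and $1/G_p$ are locally bounded, being combinations of logarithmic derivatives of positive solutions.

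Suppose that $G_1\le1/p$ for all $p\ge p_0>0$, and let

$$N(z)=\eta_1^2+\frac1\pi\int_0^{p_0}p\,dp\;G_1 .\tag{A4}$$

The Schwarz inequality gives $B^2\le e_1\sum|\delta G|$. Moreover,

$$\sum|\delta G|=2\sum\max(\delta G,0)-\delta n_{\rm s}.$$

The condensate and the modes $p<p_0$ contribute at most $N$ to the sum on the right. For $p\ge p_0$ and $\delta G>0$, the coefficient of $(\delta G)^2$ in $e_2$ is at least $1/2G_1^3\ge p^3/2$. By the Schwarz inequality these modes contribute at most $Ce_2^{1/2}$. With $e=(\delta n_{\rm s})^2+e_1+e_2$ we conclude that

$$B^2\le Ce\,(e^{1/2}+N).\tag{A5}$$

### 2. The normal-fluid side

Let solution 2 be arbitrary. For solution 1 take the homogeneous state $V_1=V_{\rm b}(z_0)$, $\eta_1=0$, with $z_0\le0$. It solves (4.2) with $z$ frozen at $z_0$, and (A2) and (A5) still apply. We have $G_1\le1/2p$, $N\le C$, and $a\,\delta V=4\,\delta n_{\rm s}+z-z_0$. For $|z-z_0|\le2$ it follows that

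$$B'\ge ce-C,\qquad|B|\le C(1+e)^{3/4}.$$

Let $0\le\zeta\le1$ be a smooth cutoff supported in this interval and equal to one for $|z-z_0|\le1$. We multiply the first inequality by $\zeta^4$ and integrate by parts. For $I=\int\zeta^4(1+e)\,dz$, Hölder's inequality gives $I\le C+CI^{3/4}$. Hence, uniformly in $z_0\le0$,

$$\int_{z_0-1}^{z_0+1}dz\,[V(z)-V_{\rm b}(z_0)]^2\le C .\tag{A6}$$

Since $|V_{\rm b}'|\le1/a$, this is the bound used in Sec. V A.

### 3. Uniqueness

Now let solution 1 be that of Sec. IV. By (5.2) and (A6), the negative part of $V_1$ is uniformly locally integrable. Thus $h_1+p^2\ge\frac12(-\partial_z^2+p^2)$ for all $p$ above some $p_0$, which gives $G_1\le1/p$.

To estimate $N$ we use the variational principle for $G_1$ with the trial function $e^{-p|z-z'|}$. It gives

$$\frac1{G_1}\le2p+\int dz'\,|V_1(z')|\,e^{-2p|z-z'|}\le2p+C(1+|z|)\,p^{-1/2}\qquad(p\ge p_0).\tag{A7}$$

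Hence $\frac12-pG_1\le C(1+|z|)p^{-3/2}$, and (4.2) yields $N\le\frac14(z+aV_1)+C(1+|z|)$. The mean of $N$ over unit intervals therefore grows at most linearly. By Jensen's inequality, $\int dz/(1+N)$ diverges at both ends of the real line.

For any other solution we have $a\,\delta V=4\,\delta n_{\rm s}$, so that $B'\ge ce\ge0$. Suppose that $B(z_1)\ne0$. Then $|B|$ increases monotonically from $z_1$ toward one end of the line, and there (A5) implies

$$B'\ge\frac{c\,|B|^{4/3}}{1+N},\tag{A8}$$

where $c$ may now depend on $B(z_1)$. Integration would drive $|B|^{-1/3}$ to zero at a finite $z$, which is impossible. Therefore $B\equiv0$ and $e\equiv0$. This gives $V_1=V_2$, and then (4.2) gives $\eta_1=\eta_2$.
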